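\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cS}{\mathcal S}
\newcommand{\sW}{\mathsf W}
\newcommand{\sV}{\mathsf V}
\newcommand{\sR}{\mathsf R}
\newcommand{\SNR}{\mathsf{SNR}}
\newcommand{\pto}{\xrightarrow{\mathbb P}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Diag}{Diag}
\DeclareMathOperator{\supp}{supp}

\title{A Short Proof of the Sharp Spectral Threshold\\ for Multi-View Spiked Wigner Models}
\author{Claude}
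\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the multi-view spiked Wigner model one observes $L$ noisy matrices whose rank-one spikes have strengths $\lambda$ and limiting Gram matrix $B$. Yang, Sen and Lu proved that the matrix obtained by linearizing approximate message passing has a sharp transition when
\[
\SNR(\lambda,B)=\lambda_{\max}\big[\Diag(\sqrt\lambda)(B\odot B)\Diag(\sqrt\lambda)\big]
\]
crosses one. Below the threshold the top eigenvalue sticks to the bulk. Above it, the top eigenvalue is an outlier at $1$, and its eigenvector has explicit overlaps with the spikes. We give a short, self-contained proof of these theorems. A single Gaussian comparison inequality, in which we keep the remainder of a completed square, locates the edge of the noise spectrum, shows that this edge lies below $1$, and yields the Gram matrix of the eigenvector. The position of the outlier then follows from Fiedler's inequality $P\odot P^{-1}\succeq I$. The proof needs no stability theory for the matrix Dyson equation, no strong convergence theorem, no contour integration and no free-energy analysis.
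\end{abstract}

\tableofcontents

\section{Introduction}

When the same units are measured in several ways, a signal that is too weak to be seen in any one measurement may be recoverable from all of them together. A basic model for this situation consists of $L$ symmetric matrices
\begin{equation}\label{eq:model}
A^{(l)}=\sqrt{\frac{\lambda_l}{n}}\,X^{(l)}X^{(l)\top}+W^{(l)}\in\RR^{n\times n},\qquad 1\le l\le L.
\end{equation}
The $W^{(l)}$ are independent Gaussian noise matrices, and the spikes $X=[X^{(1)},\ldots,X^{(L)}]$ satisfy $X^\top X/n\to B$. The parameters $L$, $\lambda$ and $B$ do not depend on $n$.

For one view, the top eigenpair of the observation undergoes the Baik--Ben Arous--P\'ech\'e transition at $\lambda_1=1$ \cite{BBP,BGN}. For several views, Yang, Sen and Lu \cite{YSL} linearized the approximate message passing (AMP) algorithm of \cite{YLS} to obtain an $nL\times nL$ matrix $H$. They showed that the transition of $H$ is governed by
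\begin{equation}\label{eq:snr}
\SNR(\lambda,B)=\lambda_{\max}\big[\sqrt\Lambda\,(B\odot B)\sqrt\Lambda\big],\qquad \Lambda=\Diag(\lambda).
\end{equation}
Their proof develops a quantitative stability theory for a matrix Dyson equation and imports a theorem on the spectrum of Kronecker random matrices. It treats outliers by contour integration, and it finds the threshold by studying the minimizers of a replica-symmetric free energy.

We reprove the four main spectral results of \cite[Section 2.2]{YSL}, at full strength, without these tools. There are two ingredients. The first is a Sudakov--Fernique bound with a remainder term (Lemma~\ref{lem:comparison}). It accepts any \emph{supersolution} of the Dyson equation, and a supersolution can be written down by hand. The second is an identity that turns the outlier condition at $z=1$ into an elementary inequality of Fiedler (Lemma~\ref{lem:fiedler}).

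Section~\ref{sec:main} states the results and reviews earlier work. Section~\ref{sec:outline} outlines the argument and lists the standard facts that it uses. Section~\ref{sec:mde} derives the Dyson equation, and Section~\ref{sec:comparison} proves the comparison inequality. Section~\ref{sec:one} contains the finite-dimensional analysis. Section~\ref{sec:outliers} completes the proofs, and Section~\ref{sec:discussion} comments on their scope.

\section{Main results}\label{sec:main}

\paragraph{Notation.}
The eigenvalues of a symmetric matrix are $\sigma_1\ge\sigma_2\ge\cdots$, and $\preceq$ is the Loewner order. The symbols $\odot$ and $\otimes$ denote Hadamard and Kronecker products. The vector $\diag(N)$ is the diagonal of $N$, and $\Diag$ builds a diagonal or block diagonal matrix. We write $\|\cdot\|$ for Euclidean and operator norms, $\|\cdot\|_F$ for the Frobenius norm, and $\ip{U}{U'}=\tr(U^\top U')$.

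We identify $\RR^{nL}$ with $\RR^{n\times L}$ by taking the $L$ blocks of a vector as the columns of a matrix. Thus $nL\times nL$ matrices act on $\RR^{n\times L}$, and $(N\otimes I_n)U=UN$ for symmetric $N\in\RR^{L\times L}$.

An event holds \emph{with overwhelming probability} (w.o.p.) if its complement has probability $O(n^{-p})$ for every $p$. We write $Y_n\approx Y_n'$ if, for every $\epsilon>0$, we have $\|Y_n-Y_n'\|_F\le\epsilon$ w.o.p. This is stronger than convergence in probability, which is written $\pto$.

\paragraph{Assumptions.}
The following conditions are in force throughout.
\begin{enumerate}[label=(A\arabic*)]
\item The entries $W^{(l)}_{ij}=W^{(l)}_{ji}\sim\mathcal N(0,1+\mathbf 1\{i=j\})$, $i\le j$, are independent of each other and of $X$.
\item $X^\top X/n\approx B$.
\item Every $\lambda_l$ is positive.
\item $B$ is positive definite with unit diagonal. It is also irreducible: the graph with an edge $\{k,l\}$ whenever $B_{kl}\ne0$ is connected.
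\end{enumerate}
These are the assumptions of \cite{YSL}, except that (A2) is weaker, since it asks for no rate.

\subsection{The linearized AMP matrix}

Put $V=\sqrt B$ and $\sV=V\otimes I_n$. The matrix introduced in \cite{YSL} is
\[
H=\sV\Diag\Big(\sqrt{\lambda_l/n}\,A^{(l)}-\lambda_lI_n:\ 1\le l\le L\Big)\sV .
\]
To separate signal from noise, let $x=X/\sqrt n$ and define $J:\RR^L\to\RR^{n\times L}$ by $Ja=x\Diag(\sqrt\Lambda\,a)$. Its adjoint is $J^\top U=\sqrt\Lambda\diag(x^\top U)$. Then
\begin{equation}\label{eq:split}
H=H_1+\sV JJ^\top\sV,\qquad H_1=\sV(\sW-\Lambda\otimes I_n)\sV,\qquad
\sW=\Diag\big(\sqrt{\lambda_l/n}\,W^{(l)}\big)_{l\le L}.
\end{equation}

\subsection{The bulk law and spectral phase transition}

For $N\in\CC^{L\times L}$ let $\cS[N]=\Diag(\Lambda\diag(N))$. The matrix Dyson equation of the model is
\begin{equation}\label{eq:mde}
M^{-1}+\cS[M]=Z(z),\qquad Z(z):=zB^{-1}+\Lambda .
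\end{equation}
Proposition~\ref{prop:mde} shows that there is exactly one compactly supported measure $\xi$ on $\RR$, with values in the real positive semidefinite matrices and total mass $B$, such that
\begin{equation}\label{eq:M}
M(z)=\int\frac{\xi(dt)}{z-t}
\end{equation}
solves \eqref{eq:mde} on the upper half-plane $\CC^+$. Set $\mu=L^{-1}\tr(B^{-1}\xi)$, a probability measure with the same support as $\xi$, and $\sigma_+=\max\supp\mu$. These are the objects denoted by the same letters in \cite{YSL}. Formula \eqref{eq:M} also defines $M(z)$ for real $z>\sigma_+$.

\begin{theorem}\label{thm:bulk}
The empirical spectral measure of $H$ tends to $\mu$ weakly in probability. For each $\epsilon>0$, w.o.p.\ at most $L$ eigenvalues of $H$ exceed $\sigma_++\epsilon$.
\end{theorem}

\begin{theorem}\label{thm:transition}
If $\SNR(\lambda,B)\ne1$, then $\sigma_+<1$. Moreover:
\begin{enumerate}[label=(\roman*)]
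\item If $\SNR(\lambda,B)<1$, then $\sigma_1(H)\pto\sigma_+$.
\item If $\SNR(\lambda,B)>1$, then $\sigma_1(H)\pto1$ and $\sigma_2(H)\pto\rho$ for a constant $\rho\in[\sigma_+,1)$. In particular, the top eigenvalue is simple with probability tending to one.
\end{enumerate}
\end{theorem}

\begin{proposition}\label{prop:count}
The limit $M_+=\lim_{z\downarrow\sigma_+}M(z)$ exists. Let $L_0$ count the eigenvalues of $\sqrt\Lambda(B\odot M_+)\sqrt\Lambda$ in $(1,\infty)$. For each sufficiently small $\epsilon>0$, w.o.p.\ exactly $L_0$ eigenvalues of $H$ exceed $\sigma_++\epsilon$. Also $\sigma_{L_0+1}(H)\pto\sigma_+$, and $L_0\ge1$ if $\SNR(\lambda,B)>1$.
\end{proposition}

\begin{theorem}\label{thm:overlap}
Let $\SNR(\lambda,B)>1$. Then $0\prec M(1)\prec B$, so that
\[
c^*=\sum_{l=1}^L\lambda_lM_{ll}(1)\,[1-M_{ll}(1)]>0 .
\]
Let $\nu\in\RR^{n\times L}$ be a unit top eigenvector of $H$, and let $\hat X=\sqrt n\,\nu$. For a suitable choice of the sign of $\nu$,
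\[
\frac1n\hat X^\top X\pto\frac{V^{-1}[B-M(1)]}{\sqrt{c^*}}\ne0,\qquad
\frac1n\hat X^\top\hat X\pto\frac{I_L-V^{-1}M(1)V^{-1}}{c^*}.
\]
\end{theorem}

We prove the eigenvalue and overlap limits in the stronger sense $\approx$. The argument also covers the critical case $\SNR(\lambda,B)=1$; see Remark~\ref{rem:critical}.

\subsection{Related work}

\paragraph{Multi-view spiked models.}
The four statements above are due to \cite{YSL}, whose proof is the only earlier one that we know. We keep from it the decomposition \eqref{eq:split}, the Dyson equation, and the $L\times L$ outlier matrix together with its eigenvector at $z=1$. Lemma~\ref{lem:sub}(b) is a variant of its bound in the subcritical case. The reduction of a finite-rank perturbation to a small matrix is classical \cite{BGN}. For two views, Du, Hu and Lepsveridze \cite{DHL} study a different matrix, built with the critical correlation in place of the true one, and control its top eigenvalue under the null model by Gaussian comparison.

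\paragraph{Gaussian comparison and Lehner's formula.}
Lehner \cite{Leh} expressed the edge of a matrix-valued semicircular operator as an optimum over what we call supersolutions. Collins and Yamagishi \cite{CY} proved the corresponding upper bound for Gaussian matrices with positive semidefinite coefficients by the Sudakov--Fernique inequality, extending the scalar argument in \cite{DS}; see also Stojnic \cite{Sto}. Lemma~\ref{lem:comparison} without its linear term and its remainder is a real, rank-one version of their bound. Those two extra terms are what give us access to the resolvent and the eigenvector. Locating an optimizer through a tight Gaussian comparison is a familiar idea in high-dimensional statistics \cite{TOH}.

\paragraph{Spectral methods from linearized message passing.}
An outlier at $1$ also occurs in the block-structured model of \cite{PKK}. It was established in \cite{MKK}, and by Bandeira, Cipolloni, Schr\"oder and van Handel \cite{BCSvH}, who combine Lehner's formula with a general comparison between Gaussian and free models. Our use of a Perron--Frobenius vector in Lemma~\ref{lem:edge} follows the spirit of the latter work, but we do not use its comparison theorem. Kunisky \cite{Kun} treats isotropic spiked models by primal and dual certificates for Lehner's formula.

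\paragraph{Matrix Dyson equation.}
The general theory on which \cite{YSL} relies is developed in \cite{AEK,AEKN}. We need only the standard derivation of the equation by Gaussian integration by parts, as in \cite{HT,YSL}, and we include it.

\section{Proof outline}\label{sec:outline}

We work with the conjugated resolvent of the noise,
\begin{equation}\label{eq:R}
\sR(z)=\sV(z-H_1)^{-1}\sV=\big(Z(z)\otimes I_n-\sW\big)^{-1}.
\end{equation}
Call $N\succ0$ a \emph{supersolution at $z\in\RR$} if $N^{-1}+\cS[N]\preceq Z(z)$.

The comparison inequality shows that a supersolution at $z$ forces $\sigma_1(H_1)\le z+o(1)$. Taking $N=M(z)$ shows that the noise has no outlier on the right; this replaces the appeal to \cite{AEKN}. Since $\cS[B]=\Lambda$, the matrix $B$ solves \eqref{eq:mde} at $z=1$. A first-order perturbation of $B$ is a supersolution at some $z<1$ unless $\SNR(\lambda,B)=1$. The same inequality also gives $M(1)\preceq B$. These two observations replace the free-energy analysis of \cite[Section 7]{YSL}.

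The eigenvalues of $H$ above $z>\sigma_+$ are counted by the eigenvalues above $1$ of
\begin{equation}\label{eq:K}
K(z)=\sqrt\Lambda\,\big(B\odot M(z)\big)\sqrt\Lambda .
\end{equation}
The count uses the resolvent at one real point at a time, so it requires neither stability estimates nor contours. Above the threshold, Fiedler's inequality shows that $1$ is the simple top eigenvalue of $K(1)$.

The top eigenvector is then described by a vector $U=\sR(1)b$. The comparison inequality is tight at this $U$, so its remainder vanishes. That gives a linear equation for $U^\top U$, whose solution is $B-M(1)$. This replaces the two-resolvent analysis of \cite[Sections 6.3 and 8.3]{YSL}.

\paragraph{Standard facts.}
Besides textbook linear algebra and Gaussian integration by parts, we use two facts.
\begin{enumerate}[label=(G\arabic*)]
\item \emph{Concentration} \cite[Sections 4.4 and 5.2]{Ver}. We have $\|\sW\|\le C$ w.o.p. If $\phi$ is an $O(1)$-Lipschitz function of $\sW$ in the Frobenius norm, then $\PP(|\phi-\EE\phi|>t)\le2e^{-cnt^2}$. In particular $\phi\approx\EE\phi$ and $\operatorname{Var}\phi=O(1/n)$.
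\item \emph{Sudakov--Fernique inequality with drift} \cite{Vit}. Let $Y,Y'$ be centered Gaussian processes with continuous paths on a compact metric space, and suppose that $\EE(Y_s-Y_t)^2\le\EE(Y'_s-Y'_t)^2$ for all $s,t$. Then $\EE\sup_t(Y_t+h(t))\le\EE\sup_t(Y_t'+h(t))$ for every continuous deterministic $h$.
\end{enumerate}
In Sections~\ref{sec:mde} and~\ref{sec:comparison}, the matrices $b,b'\in\RR^{n\times L}$ are deterministic with bounded Frobenius norm, and all estimates are uniform over them. By conditioning on $X$, the estimates also hold when $b$ and $b'$ are $x$ times fixed $L\times L$ matrices.

\section{The matrix Dyson equation}\label{sec:mde}

\begin{proposition}\label{prop:mde}
The measure $\xi$ described at \eqref{eq:M} exists and is unique. For every bounded Lipschitz function $f$,
\begin{equation}\label{eq:global}
\frac1{nL}\tr f(H_1)\approx\int f\,d\mu,\qquad
b'^\top\big[\sV f(H_1)\sV\,b\big]\approx b'^\top b\int f\,d\xi .
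\end{equation}
\end{proposition}

\begin{proof}
\emph{Step 1. Reduction to expectations.}
If symmetric matrices $T,T'$ have orthonormal eigenpairs $(t_i,v_i)$ and $(t_j',v_j')$, then
\[
\|f(T)-f(T')\|_F^2=\sum_{i,j}|f(t_i)-f(t'_j)|^2\ip{v_i}{v_j'}^2\le\operatorname{Lip}(f)^2\|T-T'\|_F^2 .
\]
So (G1) applies to both left sides in \eqref{eq:global}. The law of $H_1$ is invariant under conjugation by $I_L\otimes O$ for orthogonal $O$. Hence every $n\times n$ block of $\EE[\sV f(H_1)\sV]$ is scalar, and
\[
\EE[\sV f(H_1)\sV]=\Big(\int f\,d\xi_n\Big)\otimes I_n
\]
for a positive semidefinite matrix-valued measure $\xi_n$ of mass $B$. It suffices to prove that $\xi_n$ converges weakly to a measure $\xi$ as described. Since $\|H_1\|\le C$ w.o.p., the sequence $\xi_n$ is tight, and its limit points are compactly supported with mass $B$.

\emph{Step 2. Every limit point solves the equation.}
Fix $z\in\CC^+$. Let $R_{lk}$ be the blocks of $\sR=\sR(z)$, and let $m_{lk}=n^{-1}\tr R_{lk}$. Then $\|\sR\|\le\|B\|/\operatorname{Im}z$ and $\EE m=\int(z-t)^{-1}\xi_n(dt)$, and the entries of $m$ have variance $O(1/n)$. Gaussian integration by parts, with $d\sR=\sR\,(d\sW)\,\sR$, gives
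\[
\frac1n\EE\tr(\sW\sR)_{lk}
=\frac{\lambda_l}{n^2}\EE\big[\tr R_{ll}\,\tr R_{lk}+\tr(R_{ll}^\top R_{lk})\big]
=\lambda_l\,\EE m_{ll}\,\EE m_{lk}+O(1/n).
\]
Taking normalized block traces in $(Z(z)\otimes I_n-\sW)\sR=I$, we obtain $(Z(z)-\cS[\EE m])\,\EE m=I_L+O(1/n)$. Thus the transform \eqref{eq:M} of every limit point solves \eqref{eq:mde}.

\emph{Step 3. Uniqueness.}
Two solutions of \eqref{eq:mde} satisfy $M-\tilde M=M\cS[M-\tilde M]\tilde M$. If both have the form \eqref{eq:M}, they are $O(1/|z|)$, so they coincide for large $|z|$. The two measures are therefore equal.
\end{proof}

By continuity, \eqref{eq:mde} also holds for real $z>\sigma_+$. There \eqref{eq:M} gives $M(z)\succ0$ and $M'(z)\prec0$, and $M(z)\to0$ as $z\to\infty$.

\section{A Gaussian comparison inequality and the bulk law}\label{sec:comparison}

\subsection{The inequality}

For $N\succ0$ and $U,b\in\RR^{n\times L}$, define
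\[
\Delta_N(U,b)=U^\top U-N\big(b^\top b+\cS[U^\top U]\big)N .
\]

\begin{lemma}\label{lem:comparison}
Fix $N\succ0$ and $r>0$. There is $c>0$ such that, for every $\epsilon>0$ and $\|b\|_F\le r$, w.o.p.\ all $U$ with $\|U\|_F\le r$ satisfy
\begin{equation}\label{eq:comparison}
\ip{U}{\sW U}+2\ip bU+c\|\Delta_N(U,b)\|_F^2\le\ip{N^{-1}+\cS[N]}{U^\top U}+\ip N{b^\top b}+\epsilon .
\end{equation}
\end{lemma}

\begin{proof}
Constants below depend only on $N$, $r$ and $\lambda$, and suprema are over $\|U\|_F\le r$. Write \eqref{eq:comparison} as $\ip U{\sW U}+h(U)\le\epsilon$, where $h$ is deterministic. Let $g\in\RR^{n\times L}$ have independent $\mathcal N(0,1/n)$ entries, and set $F_U=g\,\cS[U^\top U]^{1/2}$. The $l$th column of $F_U$ is $\sqrt{\lambda_l}\,\|u_l\|\,g_l$, where $u_l$ and $g_l$ are the columns of $U$ and $g$.

\emph{Step 1. Comparison.}
Each of the processes $\ip U{\sW U}$ and $2\ip{F_U}U$ is a sum of $L$ independent terms, one for each column of $U$. When the $l$th column changes from $u$ to $v$, the increments of the $l$th terms have variances
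\[
\frac{2\lambda_l}n\|uu^\top-vv^\top\|_F^2\qquad\text{and}\qquad\frac{4\lambda_l}n\big\|\,\|u\|u-\|v\|v\,\big\|^2 .
\]
The second minus the first equals
\[
\frac{\lambda_l}{n}\Big[2\big(\|u\|^2-\|v\|^2\big)^2+4\big(\|u\|\|v\|-\ip uv\big)^2\Big]\ge0 .
\]
By (G2),
\begin{equation}\label{eq:SF}
\EE\sup_U\big[\ip U{\sW U}+h(U)\big]\le\EE\sup_U\big[2\ip{F_U}U+h(U)\big].
\end{equation}
The supremum on the left is $r^2$-Lipschitz in $\sW$. By (G1), it is enough to bound the right side by $O(n^{-1/2})$.

\emph{Step 2. Completing the square.}
Let $\delta=\|g^\top g-I_L\|_F+\|g^\top b\|_F$. Computing second moments gives $\EE\delta=O(n^{-1/2})$. The matrix $G=F_U+b$ satisfies, uniformly in $U$,
\begin{equation}\label{eq:GG}
G^\top G=b^\top b+\cS[U^\top U]+O(\delta).
\end{equation}
Insert this into the identity
\[
2\ip GU=\ip{N^{-1}}{U^\top U}+\ip N{G^\top G}-\|(U-GN)N^{-1/2}\|_F^2 ,
\]
and use $\ip N{\cS[U^\top U]}=\ip{\cS[N]}{U^\top U}$. The result is
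\begin{equation}\label{eq:square}
2\ip{F_U}U+h(U)\le c\|\Delta_N(U,b)\|_F^2-\|N\|^{-1}\|U-GN\|_F^2+O(\delta).
\end{equation}
By \eqref{eq:GG}, $\Delta_N(U,b)=U^\top U-(GN)^\top(GN)+O(\delta)$. If $\delta\le1$, then $G$ is bounded, and so
\[
\|\Delta_N(U,b)\|_F^2\le C\|U-GN\|_F^2+C\delta .
\]
If $\delta>1$, the same bound holds because $\Delta_N(U,b)$ is bounded. With $c=1/(C\|N\|)$, the right side of \eqref{eq:square} is at most $O(\delta)$. This bounds \eqref{eq:SF} as required.
\end{proof}

\subsection{The edge of the noise spectrum}

\begin{proposition}\label{prop:edge}
If there is a supersolution at $z$, then $\sigma_+\le z$. Moreover, $\sigma_j(H_1)\approx\sigma_+$ for each fixed $j$.
\end{proposition}

\begin{proof}
Fix $\epsilon>0$. Since $\mu$ charges every neighborhood of $\sigma_+$, \eqref{eq:global} gives $\sigma_j(H_1)\ge\sigma_+-\epsilon$ w.o.p. Let $N$ be a supersolution at $z$, and apply Lemma~\ref{lem:comparison} with $b=0$. W.o.p., for every unit $v\in\RR^{n\times L}$ and $U=vV$,
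\[
\ip v{H_1v}=\ip U{\sW U}-\ip\Lambda{U^\top U}\le\ip{Z(z)-\Lambda}{U^\top U}+\epsilon=z+\epsilon .
\]
Thus $\sigma_+-\epsilon\le\sigma_j(H_1)\le z+\epsilon$ w.o.p., which proves the first claim. The second follows because $M(z)$ is a supersolution at every $z>\sigma_+$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bulk}]
By \eqref{eq:split}, $H-H_1$ is positive semidefinite of rank at most $L$. Hence $\sigma_{j+L}(H)\le\sigma_j(H_1)\le\sigma_j(H)$. Now apply Propositions~\ref{prop:mde} and~\ref{prop:edge}.
\end{proof}

\subsection{The resolvent to the right of the bulk}

\begin{proposition}\label{prop:resolvent}
Fix $z>\sigma_+$, and write $M=M(z)$ and $U=\sR(z)b$. Then $\|\sR(z)\|\le C$ w.o.p., and
\begin{enumerate}[label=(\alph*)]
\item $b'^\top U\approx b'^\top b\,M$;
\item $U^\top U-M\cS[U^\top U]M\approx Mb^\top b\,M$;
\item $M\preceq N$ for every supersolution $N$ at $z$.
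\end{enumerate}
\end{proposition}

\begin{proof}
The function $f(t)=1/\max\{z-t,(z-\sigma_+)/2\}$ is bounded and Lipschitz. By Proposition~\ref{prop:edge}, $\sR(z)=\sV f(H_1)\sV$ w.o.p. This gives the norm bound, and (a) follows from \eqref{eq:global}.

By \eqref{eq:R}, $UZ(z)-\sW U=b$, so $\ip U{\sW U}=\ip{Z(z)}{U^\top U}-\ip bU$. By (a), $\ip bU\approx\ip M{b^\top b}$. Lemma~\ref{lem:comparison} holds simultaneously on a ball, so we may apply it to this random $U$. For any supersolution $N$ at $z$ and any $\epsilon>0$, it gives
\[
c\|\Delta_N(U,b)\|_F^2\le\ip{N-M}{b^\top b}+2\epsilon\qquad\text{w.o.p.}
\]
Taking $N=M$ proves (b). Taking $b=e_1a^\top$ with $a\in\RR^L$ gives $a^\top(N-M)a\ge0$, which is (c).
\end{proof}

\section{Analysis of the matrix Dyson equation at $z=1$}\label{sec:one}

From here until Section~\ref{sec:outliers}, all matrices are deterministic and of size $L\times L$.

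\subsection{The bulk edge and the subcritical regime}

\begin{lemma}\label{lem:edge}
We always have $\sigma_+\le1$. If $\SNR(\lambda,B)\ne1$, then $\sigma_+<1$.
\end{lemma}

\begin{proof}
The matrix $B$ is a supersolution at $1$, so Proposition~\ref{prop:edge} gives $\sigma_+\le1$. Let $s=\SNR(\lambda,B)\neq1$. By Perron--Frobenius, the irreducible nonnegative matrix $\Lambda(B\odot B)$ has an eigenvector $v$ with positive entries and eigenvalue $s$. Then $E=\Diag(v)\succ0$ satisfies $\cS[BEB]=sE$. The matrix $N=(B^{-1}+tE)^{-1}=B-tBEB+O(t^2)$ therefore satisfies
\[
N^{-1}+\cS[N]=Z(1)+t(1-s)E+O(t^2).
\]
For small $t$ with the sign of $s-1$, we have $N\succ0$ and the right side is $\prec Z(1)$. So $N$ is a supersolution at some $z<1$, and $\sigma_+\le z$.
\end{proof}

In the next lemma, $\SNR(\lambda,M)$ is \eqref{eq:snr} with $M$ in place of $B$.

\begin{lemma}\label{lem:sub}
Let $z>\sigma_+$ and $M=M(z)$.
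\begin{enumerate}[label=(\alph*)]
\item $\SNR(\lambda,M)<1$, and the linear map $\Gamma\mapsto\Gamma-M\cS[\Gamma]M$ is invertible.
\item If $\SNR(\lambda,B)\le1$, then $K(z)\prec I_L$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Differentiating \eqref{eq:mde} gives $-M'=M\cS[-M']M+MB^{-1}M$. Taking diagonals, we find that the positive vector $p=\diag(-M')$ satisfies $(M\odot M)\Lambda p<p$ in every entry. The nonnegative matrix $(M\odot M)\Lambda$ thus has spectral radius less than one, and this radius is $\SNR(\lambda,M)$. If $\Gamma=M\cS[\Gamma]M$, then $\diag(\Gamma)$ is fixed by $(M\odot M)\Lambda$. So $\diag(\Gamma)=0$, and then $\Gamma=0$.

(b) Since $2|B_{kl}M_{kl}|\le B_{kl}^2+M_{kl}^2$, we have $2\|K(z)\|\le\SNR(\lambda,B)+\SNR(\lambda,M)<2$.
\end{proof}

\subsection{The supercritical regime}

By Lemma~\ref{lem:edge}, the next lemma applies whenever $\SNR(\lambda,B)>1$.

\begin{lemma}\label{lem:fiedler}
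Suppose that $\sigma_+<1$ and $\SNR(\lambda,B)\ge1$. Put $M=M(1)$ and $D=\cS[B-M]$. Then $D\succ0$ and $M\prec B$. The largest eigenvalue of $K(1)$ equals $1$ and is simple, with eigenvector $w=\Lambda^{-1/2}\diag(D)$.
\end{lemma}

\begin{proof}
At $z=1$, equation \eqref{eq:mde} says that
\begin{equation}\label{eq:D}
D=M^{-1}-B^{-1},\qquad\text{and hence}\qquad MDB=BDM=B-M .
\end{equation}

\emph{Step 1. Positivity of $D$.}
Proposition~\ref{prop:resolvent}(c) gives $M\preceq B$, and Lemma~\ref{lem:sub}(a) gives $M\ne B$. So the diagonal matrix $D$ is nonnegative and nonzero. Suppose that $D_{ll}=0$. Then $(B-M)_{ll}=0$, so $(B-M)e_l=0$ by semidefiniteness, and $DBe_l=0$ by \eqref{eq:D}. Thus $D_{kk}=0$ whenever $B_{kl}\ne0$. Irreducibility now forces $D=0$, a contradiction. Hence $D\succ0$, and $M\prec B$ by \eqref{eq:D}.

\emph{Step 2. An identity for $K(1)$.}
Let $P=B+D^{-1}$. By \eqref{eq:D}, $P^{-1}=D-DMD$. Expanding the Hadamard product and using $B_{ll}=1$ and $1-M_{ll}=D_{ll}/\lambda_l$, we get
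\begin{align}
P\odot P^{-1}-I_L&=\Diag\big(D_{ll}(1-M_{ll})\big)_{l\le L}-D(B\odot M)D\notag\\
&=D\Lambda^{-1/2}\,\big(I_L-K(1)\big)\,\Lambda^{-1/2}D .\label{eq:identity}
\end{align}

\emph{Step 3. Fiedler's inequality.}
The left side of \eqref{eq:identity} is positive semidefinite for every $P\succ0$ \cite{Fie}. Indeed, for $a\in\RR^L$ and $T=P^{1/2}\Diag(a)P^{-1/2}$,
\[
a^\top(P\odot P^{-1}-I_L)a=\tr(T^\top T)-\tr(T^2)=\tfrac12\|T-T^\top\|_F^2 .
\]
This vanishes exactly when $\Diag(a)$ commutes with $P$, that is, when $(a_k-a_l)B_{kl}=0$ for all $k,l$. By irreducibility, this means that $a$ is constant. So $I_L-K(1)\succeq0$, and its kernel is spanned by $w$.
\end{proof}

\section{Outlier eigenvalues and eigenvector overlaps}\label{sec:outliers}

\subsection{Counting outliers}

Let $\kappa_j(z)=\sigma_j(K(z))$ for $j\le L$, and $\kappa_j=0$ for $j>L$. Since $B\succ0$ and $M'\prec0$, the Schur product theorem gives $K'\prec0$. Thus $\kappa_1,\ldots,\kappa_L$ are continuous and strictly decreasing on $(\sigma_+,\infty)$, and they tend to $0$ at infinity. Define
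\[
\rho_j=\inf\{z>\sigma_+:\kappa_j(z)<1\}.
\]

\begin{proposition}\label{prop:eigenvalues}
For each fixed $j$, we have $\sigma_j(H)\approx\rho_j$.
\end{proposition}

\begin{proof}
Fix $z>\sigma_+$. For $a\in\RR^L$, Proposition~\ref{prop:resolvent}(a) and (A2) give
\[
J^\top\sR(z)Ja\approx\sqrt\Lambda\diag\big(B\Diag(\sqrt\Lambda\,a)M(z)\big)=K(z)a .
\]
That is,
\begin{equation}\label{eq:JRJ}
J^\top\sR(z)J\approx K(z).
\end{equation}
W.o.p.\ $z-H_1\succ0$. On this event, $z-H$ is congruent to $I-YY^\top$, where $Y=(z-H_1)^{-1/2}\sV J$ and $Y^\top Y=J^\top\sR(z)J$. By Sylvester's law of inertia, $H$ has as many eigenvalues above $z$ as $J^\top\sR(z)J$ has above $1$.

If $z>\rho_j$, then $\kappa_j(z)<1$, and \eqref{eq:JRJ} gives $\sigma_j(H)\le z$ w.o.p. If $\sigma_+<z<\rho_j$, then $\kappa_j(z)>1$, and $\sigma_j(H)>z$ w.o.p. When $\rho_j=\sigma_+$, the lower bound comes instead from $\sigma_j(H)\ge\sigma_j(H_1)\approx\sigma_+$.
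\end{proof}

\subsection{Proofs of the main spectral theorems}

\begin{proof}[Proof of Theorem~\ref{thm:transition}]
Lemma~\ref{lem:edge} gives $\sigma_+<1$. If $\SNR(\lambda,B)<1$, Lemma~\ref{lem:sub}(b) gives $\rho_1=\sigma_+$. If $\SNR(\lambda,B)>1$, Lemma~\ref{lem:fiedler} gives $\kappa_1(1)=1>\kappa_2(1)$, so $\rho_1=1>\rho_2\ge\sigma_+$. Apply Proposition~\ref{prop:eigenvalues}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:count}]
On $(\sigma_+,\infty)$, the matrix $M(z)\succ0$ is monotone. It is bounded near $\sigma_+$ because $\cS[M(z)]\preceq Z(z)$. So $M_+$ exists. By strict monotonicity of the $\kappa_j$, we have $\rho_j>\sigma_+$ exactly when $j\le L_0$. The claims follow from Proposition~\ref{prop:eigenvalues} and from $\rho_1=1>\sigma_+$ in the supercritical case.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:overlap}]
Let $M$, $D$ and $w$ be as in Lemma~\ref{lem:fiedler}, which gives $0\prec M\prec B$. Note that $Jw=xD$, and set $U=\sR(1)(xD)$.

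\emph{Step 1. The direction of the eigenvector.}
Since $\sigma_1(H)\approx1$, the eigenvalue equation and \eqref{eq:split} give $(\sR(1)^{-1}-JJ^\top)\sV\nu\approx0$. Both $\sR(1)$ and $a=J^\top\sV\nu$ are bounded w.o.p., and so
\[
\sV\nu\approx\sR(1)Ja .
\]
Applying $J^\top$ and using \eqref{eq:JRJ}, we get $a\approx K(1)a$. By Lemma~\ref{lem:fiedler}, $a\approx tw$, where $t=\ip aw/\|w\|^2$ is bounded w.o.p. Choose the sign of $\nu$ so that $t\ge0$. Then $\nu\approx tUV^{-1}$.

\emph{Step 2. The overlaps of $U$.}
Apply Proposition~\ref{prop:resolvent}(a) and (b) with $b=xD$ and $b'=x$. With (A2) and \eqref{eq:D}, they give
\[
U^\top x\approx MDB=B-M,\qquad U^\top U-M\cS[U^\top U]M\approx MDBDM .
\]
The matrix $B-M$ solves the second relation exactly, since \eqref{eq:D} gives
\[
(B-M)-M\cS[B-M]M=MDB-MDM=MD(B-M)=MDBDM .
\]
By the invertibility in Lemma~\ref{lem:sub}(a), $U^\top U\approx B-M$.

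\emph{Step 3. Normalization.}
We have shown that
\[
\frac1n\hat X^\top X=\nu^\top x\approx tV^{-1}(B-M),\qquad
\frac1n\hat X^\top\hat X=\nu^\top\nu\approx t^2\big(I_L-V^{-1}MV^{-1}\big).
\]
The trace of the second relation reads $1\approx t^2\tr(I_L-B^{-1}M)=t^2\tr(DM)=t^2c^*$. Hence $t\approx1/\sqrt{c^*}$, which completes the proof.
\end{proof}

\begin{remark}[The critical case]\label{rem:critical}
Let $\SNR(\lambda,B)=1$. If $\sigma_+<1$, Lemmas~\ref{lem:sub}(b) and~\ref{lem:fiedler} contradict each other at $z=1$. So $\sigma_+=1$ by Lemma~\ref{lem:edge}, and $\sigma_1(H)\approx1$ by Lemma~\ref{lem:sub}(b) and Proposition~\ref{prop:eigenvalues}. The bulk therefore touches $1$ exactly at the threshold.
\end{remark}

\section{Discussion}\label{sec:discussion}

In this proof, $\SNR(\lambda,B)$ enters as the Perron--Frobenius eigenvalue in the linearization of the Dyson equation at its explicit solution $B$. On either side of the threshold, $B$ can be moved in a direction that certifies $\sigma_+<1$. Above the threshold, $B$ fails the bound of Lemma~\ref{lem:sub}(a), so it cannot equal $M(1)$. The difference $B-M(1)$ then determines both the eigenvector of $K(1)$ and the two overlap matrices.

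The method uses the Gaussian law of the noise and sees only the spectrum to the right of the bulk, which is the setting of the results in Section~\ref{sec:main}. The intermediate propositions of \cite{YSL} also give polynomial convergence rates, outliers in interior gaps, and the eigenvectors of other simple outliers. We have not pursued these refinements. Nor have we revisited the information-theoretic lower bounds of \cite{YSL}, which are deduced there from \cite{YLS} by a separate argument.

\end{document}
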